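\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cy}{Cy}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

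\begin{document}

\title{Manifolds of isospectral block matrices and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matrix spectrum, Hermitian matrix, sparse matrix, strong spectral property, Dynkin diagram, bull-free graph}

\begin{abstract}
A graph $\Gamma$ and a simple spectrum $\lambda$ determine the space $M_{\Gamma,\lambda}$ of Hermitian matrices with spectrum $\lambda$ and with zeroes at the non-edges of $\Gamma$. Ayzenberg and Buchstaber proved that for a star this space is a smooth manifold independent of $\lambda$. We find all bull-free graphs and all claw-free graphs with this property. They are described by forbidden induced subgraphs: two infinite series and six exceptional graphs, the largest on $17$ vertices.

In particular, the smoothness problem is solved for block matrices shaped by any triangle-free graph, with any block sizes. A connected triangle-free shape gives manifolds for all block sizes and all simple spectra if and only if it is a broom or one of the Dynkin diagrams $E_6$, $E_7$, $E_8$.
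\end{abstract}

\maketitle

\section{Introduction}

Hermitian matrices with a given simple spectrum form a flag manifold, and those with zeroes at given positions form a vector space. This paper is about the smoothness of their intersection.

Let $\Gamma=(V,E)$ be a graph on $n$ vertices. Denote by $M_\Gamma$ the real vector space of Hermitian matrices $A$ with $A_{uv}=0$ for all distinct nonadjacent $u,v\in V$. For $\lambda=(\lambda_1<\dots<\lambda_n)$, let $M_{\Gamma,\lambda}\subset M_\Gamma$ consist of the matrices with spectrum $\lambda$. The torus $T^n$ of diagonal unitary matrices acts on this space by conjugation. By Sard's theorem, $M_{\Gamma,\lambda}$ is a manifold of dimension $2|E|$ for generic $\lambda$.

For some graphs no genericity is needed. Tomei \cite{Tomei} discovered this for real tridiagonal matrices, where $\Gamma$ is a path. The Toda flow gives the same for staircase Hermitian matrices, which correspond to indifference graphs, see \cite{ABhess}. Ayzenberg and Buchstaber \cite{AB} proved it for arrow matrices, where $\Gamma$ is a star. They asked whether $M_{\Gamma,\lambda}$ is always a smooth manifold whose type does not depend on $\lambda$. Ayzenberg \cite{Ay} showed that cycles of length at least $4$ are counterexamples. Thus the question is to find the graphs for which the answer is positive.

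The transversality of the intersection is known in linear algebra as the strong spectral property \cite{SSP}. Lin, Oblak and \v{S}migoc \cite{LOS} studied the graphs all of whose real symmetric matrices have this property. They allow multiple eigenvalues and require nonzero entries on all edges. This leads to a different class, which does not contain the stars with four or more rays.

We answer the question for all bull-free graphs and all claw-free graphs, see Theorem \ref{thmMain}. The first class contains all cographs. It also contains the patterns of all block matrices shaped by triangle-free graphs, with arbitrary block sizes. The answer is expressed through affine Dynkin diagrams, and for $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ it gives the exact block sizes at which singularities first appear. For graphs containing both a bull and a claw we obtain a necessary condition and a sufficient one, but not a classification.

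The results are stated in Section \ref{secGraphs}. Section \ref{secArrow} contains identities for the resolvent of a block arrow matrix; the scalar case of this resolvent is the tree fraction used in \cite{AB}. In Section \ref{secTrans} the identities are applied to prove smoothness. Section \ref{secSing} treats the forbidden graphs whose singular points can be found by symmetry. Two graphs remain, on $11$ and $17$ vertices. Their singular points are constructed in Section \ref{secE}.

\section{Smooth graphs and forbidden graphs}\label{secGraphs}

\begin{con}
Let $\pi$ send a matrix $A\in M_\Gamma$ with simple spectrum to $(\lambda_1<\dots<\lambda_n)$. This is a smooth proper map onto an open convex cone in $\Ro^n$. If $v_j$ are unit eigenvectors of $A$, then $d\lambda_j(\dot A)=\tr(v_jv_j^*\dot A)$. So a relation $\sum x_j\,d\lambda_j=0$ means that $X=\sum x_jv_jv_j^*$ lies in $M_\Gamma^\perp$, the space of Hermitian matrices vanishing on the diagonal and on all edges.

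For any $A\in M_\Gamma$, a matrix $X\in M_\Gamma^\perp$ commuting with $A$ will be called a \emph{stress} of $A$. Thus the critical points of $\pi$ are the matrices with simple spectrum which have a nonzero stress. This is the Hermitian form of the criterion of \cite{SSP}.
\end{con}

\begin{defin}
A graph $\Gamma$ is \emph{smooth} if $M_{\Gamma,\lambda}$ is a smooth $2|E|$-dimensional submanifold of $M_\Gamma$ for every simple $\lambda$. It is \emph{transversal} if $\pi$ has no critical points.
\end{defin}

No other dimension is possible, since the diagonal matrices in $M_{\Gamma,\lambda}$ are never critical.

\begin{con}
Let $G$ be a graph with a positive integer $d_v$ at each vertex. The \emph{blow-up} $G[d]$ is obtained by replacing each $v$ with a clique of size $d_v$, and joining two cliques completely when the corresponding vertices are adjacent. Then $M_{G[d]}$ is the space of $G$-shaped block matrices with block sizes $d$.

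Suppose that $G$ consists of several paths, called legs, issuing from one centre. We write its blow-up as $\Sp(r;\mathbf a,\mathbf b,\ldots)$. Here $r$ is the size of the central clique, and $\mathbf a=(a_1,a_2,\ldots)$ lists the sizes of the cliques of a leg, from the centre outwards. These cliques are called \emph{layers}. We put $a_k=0$ beyond the end of the leg.
\end{con}

The \emph{claw} is the star with three rays. The \emph{bull} and the \emph{net} are obtained from a triangle by attaching a leaf to each of two, respectively three, of its vertices. The \emph{sun} is obtained from a triangle by adding, for each side, a vertex adjacent to both ends of this side. The tree $\widetilde D_k$ is a path on $k-3$ vertices with two leaves attached to each end. A \emph{broom} is a path with any number of leaves attached to one end. Throughout the paper, ``contains'' and ``-free'' refer to induced subgraphs.

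\begin{defin}
The \emph{forbidden graphs} are the cycles $\Cy_k$ with $k\geqslant4$, the trees $\widetilde D_k$ with $k\geqslant5$, the net, the sun, and
\begin{align*}
\F&=\Sp(2;(1,1),(1,1),(1),(1)),&
\E_6&=\Sp(2;(1,1),(1,1),(1,1)),\\
\E_7&=\Sp(2;(2,1,1),(2,1,1),(1)),&
\E_8&=\Sp(3;(3,2,2,1,1),(2,1),(2)).
\end{align*}
\end{defin}

\begin{rem}
The graph $\E_k$ is a blow-up of the affine diagram $\widetilde E_k$. Its block sizes are the halves, rounded up, of the coefficients of the minimal positive imaginary root.
\end{rem}

\begin{thm}\label{thmMain}
Let $\Gamma$ be bull-free or claw-free. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is transversal;
\item[(b)] $\Gamma$ is smooth;
\item[(c)] $\Gamma$ contains no forbidden graph.
\end{enumerate}
If they hold, the $T^n$-equivariant diffeomorphism type of $M_{\Gamma,\lambda}$ does not depend on the simple spectrum $\lambda$. The real matrices in $M_{\Gamma,\lambda}$ then also form a manifold independent of $\lambda$.

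The implications \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)} hold for all graphs.
\end{thm}

If (a) holds, $\pi$ is a proper submersion onto a convex set, invariant under $T^n$ and complex conjugation. Ehresmann's theorem, applied with an invariant metric, gives (b) and the independence of $\lambda$. The implication (c)$\Rightarrow$(a) is proved in Section \ref{secTrans}, and (b)$\Rightarrow$(c) in Sections \ref{secSing} and \ref{secE}.

\begin{lem}\label{lemBlow}
Let $G$ be connected and triangle-free. All blow-ups of $G$ are bull-free. They all satisfy \textup{(c)} if and only if $G$ is a broom or one of $E_6,E_7,E_8$.
\end{lem}

\begin{proof}
If $G[d]$ contains a graph whose vertices have pairwise distinct closed neighbourhoods, then so does $G$. Hence $G[d]$ contains no bull, net or sun. For the same reason, all blow-ups satisfy (c) exactly when $G$ is a tree with at most one vertex of degree $\geqslant3$ which contains none of the trees with leg lengths $(2,2,1,1)$, $(2,2,2)$, $(3,3,1)$, $(5,2,1)$. Such a tree is a broom or has leg lengths $(l,2,1)$ with $l=2,3,4$.
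\end{proof}

\begin{cor}
For a connected triangle-free graph $G$, the graph $G[d]$ is smooth for all block sizes $d$ if and only if $G$ is a broom or one of $E_6,E_7,E_8$.
\end{cor}

\begin{ex}
Stars are brooms, so the smoothness theorem of \cite{AB} holds for block arrow matrices with arbitrary block sizes. The bull and all forbidden graphs except $\Cy_4$ contain a path on four vertices. Hence a cograph, that is a graph without such a path, is smooth if and only if it does not contain $\Cy_4$.
\end{ex}

\begin{probl}
Describe the smooth graphs which contain both a bull and a claw.
\end{probl}

\section{Block arrow matrices}\label{secArrow}

\begin{con}
Let $V=R\sqcup L_1\sqcup\dots\sqcup L_m$. Let $A$ be a Hermitian matrix with zero blocks between different $L_i$. Denote its other blocks by $C=A_{RR}$, $B_i=A_{RL_i}$, $A_i=A_{L_iL_i}$, and put
\[
g_i=(z-A_i)^{-1},\qquad W_i=B_ig_iB_i^*,\qquad W=z-C-\sum\nolimits_iW_i .
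\]
The Schur complement formula gives
\begin{equation}\label{eqSchur}
\bigl((z-A)^{-1}\bigr)_{RR}=W^{-1},\qquad
\bigl((z-A)^{-1}\bigr)_{RL_i}=W^{-1}B_ig_i .
\end{equation}
Let $X$ be a Hermitian matrix with $[A,X]=0$ and $X_{RR}=0$. Put $Y_i=X_{L_iR}$, $X_{ij}=X_{L_iL_j}$ and $p_i=B_ig_iY_i$. Then
\begin{equation}\label{eqRR}
\bigl((z-A)^{-1}X\bigr)_{RR}=W^{-1}\sum\nolimits_ip_i .
\end{equation}
The relation $[A,X]=0$ includes the equations
\begin{equation}\label{eqBlocks}
A_iY_i=Y_iC+\sum\nolimits_jX_{ij}B_j^*,\qquad
A_iX_{ij}-X_{ij}A_j=Y_iB_j-B_i^*Y_j^* .
\end{equation}
When taking adjoints we treat $z$ as real.
\end{con}

\begin{lem}\label{lemZ}
The two expressions
\[
Z_{ij}=B_ig_iX_{ij}B_j^*-p_iW_j=B_iX_{ij}g_jB_j^*-W_ip_j^*
\]
coincide, so that $Z_{ij}^*=Z_{ji}$. If $B_iY_i=0$ for all $i$, then $p_iW=\sum_jZ_{ij}$. If, in addition, $m=3$ and $Y_3=0$, then
\begin{equation}\label{eqXi}
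p_1W-Wp_2^*=Z_{11}-Z_{22}+B_1X_{13}g_3B_3^*-B_3g_3X_{32}B_2^* .
\end{equation}
\end{lem}

\begin{proof}
For the first claim, multiply the second equation in \eqref{eqBlocks} by $B_ig_i$ on the left and by $g_jB_j^*$ on the right. The first equation in \eqref{eqBlocks} gives $p_i(z-C)=B_iY_i+\sum_jB_ig_iX_{ij}B_j^*$, which implies the second claim. Finally, $Z_{12}$ cancels in $p_1W-(p_2W)^*$, and we get \eqref{eqXi}.
\end{proof}

\begin{defin}
An order of vertices is an \emph{indifference order} if $u<v<w$ and $uw\in E$ imply $uv,vw\in E$. An \emph{indifference graph} is a graph with such an order. Suppose that $R$ is a nonempty clique of $\Gamma$ and there are no edges between different $L_i$. We call $L_i$ an \emph{arm} if $R\cup L_i$ has an indifference order in which $R$ comes first.
\end{defin}

For instance, each leg of $\Sp(r;\mathbf a,\mathbf b,\ldots)$ is an arm of the central clique.

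\begin{lem}\label{lemArm}
Let $X$ be a stress of $A\in M_\Gamma$, let $L_i$ be an arm, and let $N_i$ be the strictly lower triangular part of $X_{ii}$. Then
\begin{equation}\label{eqArm}
B_iN_i=0,\qquad [A_i,N_i]=Y_iB_i,\qquad p_iB_ig_i=B_ig_iN_i .
\end{equation}
Consequently $p_i$ is nilpotent and $Z_{ii}=0$.
\end{lem}

\begin{proof}
Restrict $A$ and $X$ to $R\cup L_i$. Let $\hat A$ be the first restriction and $\hat N$ the strictly lower triangular part of the second. If $\hat A_{uw}\hat N_{wv}\neq0$, then $v<w$ and $vw\notin E$, while $u=w$ or $uw\in E$. The indifference order forces $u>v$. So $\hat A\hat N$ is strictly lower triangular, and similarly so is $\hat N\hat A$.

It follows that $B_iN_i=0$ and that $[A_i,N_i]-Y_iB_i$ is strictly lower triangular. By \eqref{eqBlocks} the latter matrix is Hermitian, so it vanishes. Then
\[
p_iB_ig_i=B_ig_i[A_i,N_i]g_i=B_i(g_iN_i-N_ig_i)=B_ig_iN_i .
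\]
Hence $p_i^k=B_ig_iN_i^{k-1}Y_i$ and $Z_{ii}=B_ig_i(X_{ii}-N_i-N_i^*)B_i^*=0$.
\end{proof}

\section{Transversal graphs}\label{secTrans}

A principal submatrix of a matrix with simple spectrum may have multiple eigenvalues. For induction we therefore need a stronger property.

\begin{defin}
A stress of $A\in M_\Gamma$ is \emph{thin} if it equals $\sum x_jv_jv_j^*$, where $x_j\neq0$ and $v_j$ are unit eigenvectors of $A$ with pairwise distinct eigenvalues $\lambda_j$. A graph is \emph{strongly transversal} if no $A\in M_\Gamma$ has a nonzero thin stress.
\end{defin}

Such a graph is transversal. For a thin stress and a vector $e$ we have $e^*(z-A)^{-1}Xe=\sum x_j|v_j^*e|^2/(z-\lambda_j)$. Therefore
\begin{equation}\label{eqThin}
e^*(z-A)^{-1}Xe\equiv0\quad\Longrightarrow\quad v_j\perp e\ \text{ for all }j.
\end{equation}
For large real $z$ the matrix $W$ is positive definite. We equip $\Co^R$ with the inner product $\langle u,v\rangle=v^*W^{-1}u$. The adjoint of an operator $p$ is then $p^\dagger=Wp^*W^{-1}$.

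\begin{prop}\label{propOne}
Suppose that each $L_i$ is an arm or is completely joined to the clique $R$. Suppose also that $|R|=1$, or that at most one $L_i$ is not completely joined to $R$. If $\Gamma-R$ is strongly transversal, then so is $\Gamma$.
\end{prop}

\begin{proof}
Let $X$ be a thin stress. If $L_i$ is completely joined to $R$, then $p_i=0$. By Lemma \ref{lemArm}, the operator $p=\sum p_i$ is nilpotent under either assumption. The left side of \eqref{eqRR} is Hermitian, so $p=p^\dagger$, and hence $p=0$. By \eqref{eqThin} all $v_j$ vanish on $R$. Thus $X$ is a thin stress of the submatrix of $A$ on $\Gamma-R$, and $X=0$.
\end{proof}

The diagrams $E_6,E_7,E_8$ require a fact from linear algebra.

\begin{lem}\label{lemLin}
Let $p,q,\theta$ be operators on a Hermitian space, and let $\U$ be a subspace with $\im\theta\subset\U\subset\ker q$. Suppose that $p$ is nilpotent, $q^2=0$, and $p-q^\dagger=\theta+\theta^\dagger$. Assume that either $\dim\U\leqslant1$, or $p^3=0$ and $p^2\U=0$. Then $\langle pe,e\rangle=0$ for all $e\in\U$.
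\end{lem}

\begin{proof}
If $\U$ is spanned by a unit vector $e$, then $\langle pe,e\rangle=\tr(\theta+\theta^\dagger)=\tr p-\tr q^\dagger=0$.

Consider the second case. The images of $q$ and $\theta$ lie in $\ker q$. So with respect to $\ker q\oplus(\ker q)^\perp$ we have
\[
p=\begin{pmatrix}\Sigma&\beta\\ \gamma&0\end{pmatrix},\qquad
q^\dagger=\begin{pmatrix}0&0\\ \gamma-\beta^\dagger&0\end{pmatrix},\qquad
\Sigma=\Sigma^\dagger .
\]
Put $P=\beta\gamma$. The first block row of $p^2$ is $(\Sigma^2+P,\ \Sigma\beta)$, and $p^3=0$ gives
\begin{equation}\label{eqCube}
\Sigma^3+P\Sigma+\Sigma P=0,\qquad(\Sigma^2+P)\beta=0 .
\end{equation}
From $p^3=0$ and $p^2\theta=0$ we get $p^2q^\dagger(p^\dagger)^2=0$. In view of \eqref{eqCube}, the top left block of this equation reads
\[
0=\Sigma\beta(\gamma-\beta^\dagger)(\Sigma^2+P^\dagger)=\Sigma P(\Sigma^2+P^\dagger).
\]
The commutator of the first equation in \eqref{eqCube} with $\Sigma$ shows that $P$ commutes with $\Sigma^2$. On the eigenspace $\Sigma^2=s>0$ we obtain $sP=-PP^\dagger$, so $P$ is self-adjoint there.

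Let $e\in\U$, and let $e_s$ be its components in the eigenspaces of $\Sigma^2$. Since $p^2e=0$, we have $Pe_s=-se_s$. For $s>0$ this yields
\[
0=\langle(\Sigma^3+P\Sigma+\Sigma P)e_s,e_s\rangle=-s\langle\Sigma e_s,e_s\rangle .
\]
Also $\Sigma e_0=0$. Hence $\langle pe,e\rangle=\langle\Sigma e,e\rangle=0$.
\end{proof}

\begin{prop}\label{propThree}
If $\Gamma=\Sp(r;\mathbf a,\mathbf b,(c))$ with $r\geqslant2$ and $a_2,b_2\geqslant1$ contains neither $\E_7$ nor $\E_8$, then it is strongly transversal.
\end{prop}

\begin{proof}
As there is no $\E_7$, we may assume that $b_1=1$ or $b_3=0$. As there is no $\E_8$, either $\min(b_1,c)=1$, or one of the following holds:
\begin{equation}\label{eqCases}
r=2,\qquad a_1\leqslant2,\qquad a_2=1,\qquad a_3\leqslant1,\qquad a_5=0 .
\end{equation}
Let $L_1,L_2,L_3$ be the legs, and let $X$ be a thin stress of $A$. Then $Y_3=0$ and $B_iY_i=0$.

Fix a large real $z$. Let $U^k$ be the image under $B_1g_1$ of the vectors supported on the layers $\geqslant k$ of $L_1$. For such a vector $v$ and $j\leqslant k$, the vector $u=g_1v$ satisfies $(z-A_1)u=0$ on the layers $<j$. So $B_1u$ is determined by the restriction of $u$ to layer $j$. The matrix $N_1$ raises the layer by at least two. Together with \eqref{eqArm}, this gives
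\[
\dim U^k\leqslant\min(r,a_1,\ldots,a_k),\qquad
\im p_1\subset U^1=\im B_1,\qquad p_1U^k\subset U^{k+2}\subset U^k .
\]
Since $p_1$ is nilpotent, each condition in \eqref{eqCases} implies $p_1^2B_1=0$, and hence $p_1^3=0$. The same argument for $L_2$ gives $p_2B_2=0$ and $p_2^2=0$.

The block $(R,L_3)$ of $[A,X]=0$ says that $\eta:=B_1X_{13}=-B_2X_{23}$. Put $\U=\im\eta$. This space lies in $\im B_1\cap\im B_2$, has dimension at most $\min(b_1,c)$, and does not depend on $z$. Multiplying \eqref{eqXi} by $W^{-1}$ on the right, we get
\[
p_1-p_2^\dagger=\theta+\theta^\dagger,\qquad\theta=\eta g_3B_3^*W^{-1}.
\]
By Lemma \ref{lemLin}, $\langle(p_1+p_2)e,e\rangle=0$ for all $e\in\U$ and all large $z$. By \eqref{eqRR} and \eqref{eqThin}, all $v_j$ are orthogonal to $\U$. In particular $X\U=0$.

Assign level $0$ to $R\cup L_3$, and levels $-k$ and $k$ to the $k$-th layers of $L_1$ and $L_2$. Then $X=N+N^*$, where $N$ lowers the level. The matrix $[A,N]$ is Hermitian and does not raise the level, so it preserves the level. Only those blocks of $N$ which lower the level by exactly one contribute to it. These join $L_3$ with the first layers of $L_1$ and $L_2$. Therefore
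\[
[A,N]=B_1X_{13}-X_{32}B_2^*=\eta+\eta^*,
\]
where all blocks are extended by zero.

Since $\U\subset\Co^R$ and $X\U=0$, we have $N\U=N^*\U=0$. Let $\Pi$ be the standard orthogonal projection of $\Co^n$ onto $\U^\perp$. Then $N$ commutes with $A'=\Pi A\Pi$, and $A'v_j=\lambda_jv_j$. If $\Pi_j$ is the spectral projection of $A'$ at $\lambda_j$, then $N\Pi_j$ is nilpotent. Hence $x_j=\tr(X\Pi_j)=2\operatorname{Re}\tr(N\Pi_j)=0$, and $X=0$.
\end{proof}

Recall that a \emph{module} of a graph is a set of vertices which all have the same neighbours outside this set. A graph on at least four vertices is \emph{prime} if its only modules are the empty set, the singletons and the whole vertex set. We use three known facts.

\begin{prop}\label{propGraphs}
\textup{(1) (Gallai \cite{Gallai})} Let a graph with more than one vertex be connected and have connected complement. Then it is obtained from a prime induced subgraph by replacing each vertex with a module.

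\textup{(2) (Olariu \cite{Ol}, see \cite[Sect.~2]{BDHP})} Let a prime graph contain neither a bull nor the complement of the path on five vertices. Then it is triangle-free, or it is partitioned into two cliques so that the neighbourhoods in one clique of the vertices of the other form a chain.

\textup{(3) (Roberts \cite{Rob})} A graph containing no claw, net, sun, or $\Cy_k$ with $k\geqslant4$ is an indifference graph.
\end{prop}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem \ref{thmMain}]
We show by induction on $n$ that $\Gamma$ is strongly transversal. If $\Gamma$ is disconnected, a thin stress restricts to a thin stress on each component. Hence all $v_j$ vanish on each component, and the stress is zero.

So let $\Gamma$ be connected. Proposition \ref{propOne} with $|R|=1$ applies if some vertex is adjacent to all others. It also applies if $\Gamma$ is an indifference graph, which settles the claw-free case. Assume that $\Gamma$ is bull-free and is of neither of these two kinds. As there is no $\Cy_4$, its complement is connected. Let $G$ be the prime graph from Proposition \ref{propGraphs}(1). If a vertex of $G$ has two nonadjacent neighbours, its module is a clique, again because there is no $\Cy_4$. The complement of the path on five vertices contains $\Cy_4$, so Proposition \ref{propGraphs}(2) leaves two cases.

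\emph{$G$ is a tree.} Choose one vertex in each module which is a clique, and two nonadjacent vertices in each other module. They induce a tree which contains no $\widetilde D_k$. It is not a path, since $\Gamma$ is not an indifference graph. So it has exactly one vertex $o$ of degree $\geqslant3$.

Let $R$ be the module of $o$, and let $H$ be the union of the modules of the leaves adjacent to $o$. The rest of $\Gamma$ consists of blown-up legs of length $\geqslant2$. If $|R|=1$ or there is at most one such leg, apply Proposition \ref{propOne}. Otherwise there are exactly two such legs, as there is no $\E_6$. Then $H$ is nonempty, and it is a clique, as there is no $\F$. Proposition \ref{propThree} applies.

\emph{$G$ consists of two cliques $K,K'$ with nested neighbourhoods.} No vertex of $G$ is adjacent to all others. Hence some $s\in K$ has no neighbour in $K'$, and some $s'\in K'$ has none in $K$. These vertices are unique since $G$ is prime. Every other vertex has two nonadjacent neighbours.

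The vertices $s,s'$ are the ends of an induced path with three edges. As there is no $\widetilde D_5$, the module of one of them, say $s'$, is a clique. Let $R$, $L_1$, $L_2$ be the parts of $\Gamma$ lying over $K\setminus\{s\}$, $K'$, $\{s\}$. Order $R$ by increasing neighbourhoods in $L_1$, and then $L_1$ by decreasing neighbourhoods in $R$. This shows that $L_1$ is an arm. The set $L_2$ is completely joined to $R$, so Proposition \ref{propOne} applies.
\end{proof}

By Lemma \ref{lemBlow}, all blow-ups of brooms and of $E_6,E_7,E_8$ are now known to be transversal. This will be used below.

\section{Singular isospectral spaces}\label{secSing}

Let a compact group act on $M_\Gamma$ by linear isometries which preserve spectra. We use two simple observations. At a fixed matrix, $d\pi$ has the same image on $M_\Gamma$ as on the fixed subspace. If $\Gamma$ is smooth, each component of the fixed set in $M_{\Gamma,\lambda}$ is a submanifold of codimension at most $n$ in the fixed subspace.

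A reduction to induced subgraphs, similar to the next lemma, was used for equivariant formality in \cite{AS}.

\begin{lem}\label{lemHered}
An induced subgraph $\Gamma'=(V',E')$ of a smooth graph is smooth.
\end{lem}

\begin{proof}
Extend a simple spectrum $\lambda'$ to a simple spectrum $\lambda$. The subtorus corresponding to $V\setminus V'$ has fixed subspace $M_{\Gamma'}\oplus\Ro^{V\setminus V'}$. A copy of $M_{\Gamma',\lambda'}$ is open and closed in the fixed set in $M_{\Gamma,\lambda}$. So its components are submanifolds of dimension at least $2|E'|$.

On the other hand, given the off-diagonal entries and the spectrum, there are finitely many possible diagonals \cite{Fr}. Indeed, the leading forms of the equations are the elementary symmetric polynomials, whose only common complex zero is the origin. So the dimension is at most $2|E'|$.
\end{proof}

It remains to prove that no forbidden graph is smooth. For $\Cy_k$, $k\geqslant4$, this is a theorem of Ayzenberg \cite[Sect.~3]{Ay}: if $\lambda$ consists of the roots of the Chebyshev polynomial, then $M_{\Cy_k,\lambda}$ is not even a homology manifold.

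\begin{con}\label{conHess}
Let $A\in M_\Gamma$ have simple spectrum, and let its stresses form a line spanned by $X=\sum x_jv_jv_j^*$. Then $\T=\ker d\pi$ has dimension $2|E|+1$. Each $\dot A\in\T$ equals $[\Theta,A]$ for a skew-Hermitian $\Theta$. On the space of all Hermitian matrices, the gradient of $\sum x_j\lambda_j$ at $e^{t\Theta}Ae^{-t\Theta}$ is $e^{t\Theta}Xe^{-t\Theta}$. Hence the Hessian of this function on $\T$ is
\[
Q(\dot A,\dot A')=\tr([\Theta,X]\dot A').
\]
If $\dot A$ lies in the radical of $Q$, then $[\Theta,X]$ is the sum of some $\dot X\in M_\Gamma^\perp$ and a matrix commuting with $A$. In this case $[A+t\dot A,X+t\dot X]=O(t^2)$.
\end{con}

\begin{lem}\label{lemCrit}
In Construction \ref{conHess}, each of the following implies that $\Gamma$ is not smooth:
\begin{enumerate}
\item the rank of $Q$ is at least $2$;
\item $A$ is fixed by a group $\Zo_3$ acting as above, and every invariant vector of $\T$ is tangent to the torus orbit of $A$.
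\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Gamma$ is smooth. The tangent space of $M_{\Gamma,\lambda}$ at $A$ is then a hyperplane $\T'\subset\T$.

(1) Fix $n-1$ eigenvalues with independent differentials. Near $A$ this gives a manifold with tangent space $\T$. In it, $M_{\Gamma,\lambda}$ is the level set of $\sum x_j\lambda_j$ through the critical point $A$. So $Q$ vanishes on $\T'$, and is a product of two independent linear forms. Take a surface in this manifold on whose tangent plane $Q$ is nondegenerate. By the Morse lemma, it meets $M_{\Gamma,\lambda}$ in two transversal curves. So this plane lies in $\T'$, a contradiction.

(2) The group $\Zo_3$ acts trivially on the real line orthogonal to $\T'$ in $\T$. Hence this line is tangent to the orbit and lies in $\T'$, a contradiction.
\end{proof}

\begin{lem}\label{lemLeaves}
Let $u,v$ be nonadjacent vertices with the same neighbours, and let $\Gamma+uv$ be transversal. Suppose that $\pi$ has a real critical point $A$ which is invariant under the transposition of $u$ and $v$. Then $\Gamma$ is not smooth.
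\end{lem}

\begin{proof}
The stresses of $A$ are real, and a nonzero stress has $X_{uv}\neq0$. So they form a line. Put $\Theta=e_ue_v^*-e_ve_u^*$. The curve $e^{t\Theta}Ae^{-t\Theta}$ stays in $M_{\Gamma,\lambda}$, so $\dot A=[\Theta,A]$ satisfies $Q(\dot A,\dot A)=0$. The matrix $\dot A'=e_ue_u^*-e_ve_v^*$ is odd under the transposition, so it lies in $\T$. Since $Q(\dot A,\dot A')=4X_{uv}\neq0$, Lemma \ref{lemCrit}(1) applies.
\end{proof}

\begin{prop}\label{propD}
The graphs $\widetilde D_k$, $k\geqslant5$, and $\F$ are not smooth.
\end{prop}

\begin{proof}
Joining two leaves with a common neighbour in $\widetilde D_k$ gives a blow-up of a broom. Joining the two short legs of $\F$ gives a blow-up of $E_6$. So it suffices to find the critical points required in Lemma \ref{lemLeaves}.

\emph{The graph $\widetilde D_k$.} Put $m=k-1\geqslant4$. In a suitable basis, the real matrices invariant under both transpositions of leaves are $J\oplus(J_{11})\oplus(J_{mm})$, where $J$ is any real symmetric tridiagonal $m\times m$ matrix.

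Fix the spectrum $\mu_1<\dots<\mu_m$ of $J$, and put $\rho_i=\prod_{j\neq i}|\mu_i-\mu_j|^{-1}$. The matrices $J$ with positive off-diagonal entries are smoothly parametrized by the squares $w_i$ of the first coordinates of their unit eigenvectors, subject only to $w_i>0$ and $\sum w_i=1$, see \cite{Moser}. The residues of the corner entry of $(z-J)^{-1}$ show that the squares $w_i'$ of the last coordinates are proportional to $\rho_i^2/w_i$. For $\alpha=J_{11}=\sum w_i\mu_i$ and $\gamma=J_{mm}=\sum w_i'\mu_i$ we get
\[
d\alpha=\sum w_i(\mu_i-\alpha)\,d\log w_i,\qquad
d\gamma=-\sum w_i'(\mu_i-\gamma)\,d\log w_i .
\]

For each $j$, the rational function $\sum_i\rho_i(\mu_i-\mu_j)$ of the spectrum is nonzero. Indeed, it is unbounded when two consecutive eigenvalues other than $\mu_j$ collide. So we can choose the spectrum such that $\alpha_0=\sum\rho_i\mu_i/\sum\rho_i$ is not an eigenvalue. Near $(\alpha_0,\alpha_0)$ consider
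\[
\varphi(\alpha,\gamma)=\sum\rho_i(\mu_i-\alpha)\sqrt{(\mu_i-\gamma)/(\mu_i-\alpha)} .
\]
The function $\varphi(\alpha,\alpha)$ changes sign at $\alpha_0$. Hence $\varphi$ has a nearby zero with $\alpha\neq\gamma$. Take $w_i$ proportional to $\rho_i\sqrt{(\mu_i-\gamma)/(\mu_i-\alpha)}$. The vectors $(w_i(\mu_i-\alpha))_i$ and $(w_i'(\mu_i-\gamma))_i$ are then proportional and have zero sum. Thus $J_{11}=\alpha$, $J_{mm}=\gamma$, and $d\alpha,d\gamma$ are dependent. The total spectrum is simple, so we have a critical point.

\emph{The graph $\F$.} Consider the real matrices invariant under two involutions. The first transposes the short legs. The second transposes the long legs and changes the sign of one central basis vector. Such a matrix is the direct sum of a $1\times1$ block $(d)$ and two tridiagonal blocks of sizes $4$ and $3$. The larger block has top left entry $d$, and both have the same bottom right $2\times2$ corner $J$.

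Put $m(z)=((z-J)^{-1})_{11}$. The characteristic polynomials of the two blocks have the form
\[
P_+=\det(z-J)\bigl((z-d)(z-c_+-t_+m)-s\bigr),\qquad
P_-=\det(z-J)(z-c_--t_-m),
\]
with arbitrary $c_\pm\in\Ro$ and $s,t_\pm\geqslant0$. Take $d=c_\pm=0$, $t_+=1$, $t_-=2$, $s=\frac12$, and $m=(z-\frac13)/(z^2-1)$. Then $2P_+-zP_-=(z^2-1)^2$, and $P_-$ does not vanish at $0,\pm1$. So the spectrum is simple.

For all nearby invariant matrices, the function $\varphi=P_+/((z-d)P_-)$ takes the same value $t_+/t_-$ at both eigenvalues of $J$. At the chosen matrix these eigenvalues are $\pm1$, and $\varphi'(\pm1)=0$. Hence $\varphi(1)/\varphi(-1)$ has zero differential on the fixed subspace. As a function of the spectrum, this ratio has nonzero differential. So the chosen matrix is critical.
\end{proof}

The next lemma uses the forcing argument of \cite{LOS}. In each of $\E_6,\E_7,\E_8$, let $u$ be the outermost vertex of the first leg, $v$ its neighbour, and $I$ the two-element set of the other neighbours of $v$.

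\begin{lem}\label{lemLine}
Let $\Gamma$ be one of $\E_6,\E_7,\E_8$, and let $A$ be a critical point with $A_{Iv}\neq0$. If $X_{uI}$ is real for every stress $X$, then the stresses form a line.
\end{lem}

\begin{proof}
The entry $(u,v)$ of $[A,X]=0$ reads $X_{uI}A_{Iv}=0$. So $X_{uI}$ lies on a fixed real line. Joining $u$ to $I$ turns $\E_k$ into a blow-up of $E_k$, which is transversal. Hence $X_{uI}$ determines $X$.
\end{proof}

\begin{prop}\label{propZ3}
The net, the sun and $\E_6$ are not smooth.
\end{prop}

\begin{proof}
Let $\Zo_3$ rotate the graph. For $\E_6$, let its generator also act by $\diag(1,e^{2\pi i/3})$ on the central clique. We write invariant matrices in the Fourier basis.

For $\E_6$ they are
\[
J\oplus\begin{pmatrix}c_1&\beta_1e_1^*\\ \bar\beta_1e_1&J\end{pmatrix}
\oplus\begin{pmatrix}c_2&\beta_2e_1^*\\ \bar\beta_2e_1&J\end{pmatrix},
\]
where $J$ is Hermitian of size $2$. They form a space of dimension $10$. Take $J$ real and nondiagonal, $\beta_1=\beta_2=1$, and $c_1\neq c_2$. The characteristic polynomials of the last two blocks are coprime to $\det(z-J)$ and differ by a nonzero constant multiple of it. So the spectrum is simple.

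The invariant part of the torus orbit has dimension $3$. Hence $d\pi$ has rank at most $7$, while $n=8$. The stresses are real in the Fourier basis. We normalize this basis so that $e_u$ has real coordinates; then $X_{uI}$ is real. By Lemma \ref{lemLine} the rank is exactly $7$, and Lemma \ref{lemCrit}(2) applies.

For the net and the sun, the invariant matrices are
\[
\bigoplus_{j=0}^2\begin{pmatrix}c_j&\beta_j\\ \bar\beta_j&d\end{pmatrix},
\qquad\text{with characteristic polynomials }P_j=(z-c_j)(z-d)-|\beta_j|^2 .
\]
For the net, $\beta_0=\beta_1=\beta_2=\beta$. Take $\beta\neq0$ and distinct $c_j$, so that the spectrum is simple. An invariant vector of $\ker d\pi$ satisfies $\dot c_j=-\dot d$ and $(c_j-d)\dot d=2\operatorname{Re}\bar\beta\dot\beta$ for all $j$. So it only rotates $\beta$. Thus $d\pi$ has rank $5=n-1$, and Lemma \ref{lemCrit}(2) applies.

For the sun, the only condition is $\beta_0+\beta_1+\beta_2=0$, and the fixed subspace has dimension $8$. Prescribe $P_0=z^2-4$ and $P_{1,2}=z^2\pm z-1$. Since $|\beta_j|^2=-P_j(d)$, we get
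\[
|\beta_1-\beta_2|^2=2|\beta_1|^2+2|\beta_2|^2-|\beta_0|^2=-3d^2 .
\]
So $d=0$, $\beta_1=\beta_2$, and this component of the fixed set is a circle. Its codimension $7$ exceeds $n=6$.
\end{proof}

\section{Singular matrices $11\times11$ and $17\times17$}\label{secE}

We now reverse the computations of Section \ref{secArrow}, and recover a matrix and its stress from rational functions. The passage from a rational function to a block tridiagonal matrix is standard in linear systems theory, where the indices below are the controllability indices \cite{Kailath}.

\begin{con}\label{conData}
Let $r\leqslant3$, and consider a real symmetric $r\times r$ matrix function
\begin{equation}\label{eqW}
W(z)=zC_1-C_0-\sum_{i=1}^3\sum_{\mu\in S_i}\frac{b_{i\mu}b_{i\mu}^\top}{z-\mu},\qquad C_1>0 .
\end{equation}
Here $S_i\subset\Ro$ are finite and $S_3\cap(S_1\cup S_2)=\varnothing$. For each $\mu$, the vectors $b_{i\mu}\in\Ro^r$ with $S_i\ni\mu$ are linearly independent. Put
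\[
\K_i=\{k\in\Co[z]^r\mid b_{i\mu}^\top k(\mu)=0\text{ for all }\mu\in S_i\}.
\]
We say that $\K_i$ has \emph{indices} $\kappa_1,\ldots,\kappa_r$ if $\sum\kappa_j=|S_i|$ and $\K_i$ contains $r$ vectors of degrees at most $\kappa_j$ whose determinant has degree $|S_i|$. Since $\K_i$ has codimension $|S_i|$, such vectors form a basis of this module. Their leading coefficients are independent. Suppose that $\K_1$ and $\K_2$ have indices, and let $a_l$ and $b_l$ be the numbers of those which are $\geqslant l$.
\end{con}

\begin{prop}\label{propReal}
Let $\Phi_1\neq0$ and $\Phi_2$ be real rational $r\times r$ matrices such that
\begin{enumerate}
\item $\Phi_i=O(z^{-2})$ at infinity and $\Phi_i\K_i\subset\K_i$;
\item $\Xi=\Phi_1^\top W-W\Phi_2$ is symmetric, and is regular and invertible on $\Ro\setminus S_3$;
\item at each $\mu\in S_3$, the function $\det W$ has a pole and $b_{3\mu}^\top(\Phi_1+\Phi_2)(\mu)=0$.
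\end{enumerate}
Then $\Gamma=\Sp(r;\mathbf a,\mathbf b,(|S_3|))$ has a real critical point $A$ whose blocks between consecutive layers are nonzero.
\end{prop}

\begin{proof}
With $P=C_1^{-1/2}$, replace $W$ by $PWP$ and $\Phi_i$ by $P^{-1}\Phi_iP$. We may thus assume that $C_1=1$. Let $A$ be the block arrow matrix with $C=C_0$, $A_i=\diag(S_i)$, and $B_i$ formed by the columns $b_{i\mu}$.

For $i=1,2$ put $\V_l=\sum_{s<l}A_i^s\im B_i^\top$. This is the image of the vectors of degree $<l$ under the map $k\mapsto(b_{i\mu}^\top k(\mu))_\mu$. So $\dim\V_l=\sum_j\min(l,\kappa_j)$. Take the spaces $\V_l\ominus\V_{l-1}$, with real orthonormal bases, as the layers. Then $A\in M_\Gamma$, and consecutive layers are joined by nonzero blocks.

Consider a rational row which vanishes at infinity and maps $\K_i$ to polynomials. It has only simple poles, all in $S_i$, with residues proportional to $b_{i\mu}^\top$. So it equals $y^\top g_iB_i^\top$ for a constant $y$. Apply this to the rows of $\Phi_i$ and of $g_iB_i^\top\Phi_i$. We obtain constant matrices $Y_i,N_i$ with
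\[
p_i:=\Phi_i^\top=B_ig_iY_i,\qquad p_iB_ig_i=B_ig_iN_i .
\]
Expansion at infinity gives $B_iY_i=0$ and $N_i^\top\V_l\subset\V_{l-2}$. So $Y_i$ vanishes on the first layer, and $N_i$ raises the layer by at least two. It follows that $B_iN_i=0$ and $B_ig_i([A_i,N_i]-Y_iB_i)g_i=0$. Since $B_ig_i$ kills no nonzero constant vector, all relations \eqref{eqArm} hold. Put $Y_3=0$ and $N_3=0$.

Next we check that the spectrum is simple. By the independence of the $b_{i\mu}$, no eigenvector of $A$ vanishes on $R$. So the multiplicity of an eigenvalue $\lambda$ is the rank of the residue $\Pi$ of $W^{-1}$ at $\lambda$. Since $\det(z-A)=\det W\prod\det(z-A_i)$, condition (3) gives $\lambda\notin S_3$. By \eqref{eqSchur}, the function $W^{-1}\Xi W^{-1}=W^{-1}p_1-(W^{-1}p_2)^\top$ has only simple poles. Hence $\Pi\,\Xi(\lambda)\Pi=0$. An isotropic subspace of a nondegenerate form in dimension at most $3$ has dimension at most $1$. Thus $\lambda$ is simple.

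Let $Y$ be the $n\times r$ matrix with blocks $0,Y_1,Y_2,0$. Since $\Xi$ is symmetric, so is $W^{-1}(p_1+p_2)=\sum_j(v_j)_R\,v_j^\top Y/(z-\lambda_j)$. Therefore $v_j^\top Y=x_j(v_j)_R^\top$ for some real $x_j$. The matrix $X=\sum x_jv_jv_j^\top$ commutes with $A$, and its columns indexed by $R$ form $Y$. In particular $X\neq0$.

To see that $X$ is a stress, it remains to show that $D_i=X_{ii}-N_i-N_i^\top$ vanishes. By \eqref{eqBlocks} and \eqref{eqArm}, $D_i$ commutes with $A_i$. So $D_i=\diag(d_{i\mu})$, and
\[
Z_{ii}=B_ig_iD_iB_i^\top=\sum\nolimits_\mu d_{i\mu}b_{i\mu}b_{i\mu}^\top/(z-\mu).
\]
By \eqref{eqXi} and (2), $Z_{11}-Z_{22}$ has no poles in $S_1\cup S_2$. Hence $D_1=D_2=0$. Finally, Lemma \ref{lemZ} gives $Z_{31}+Z_{32}+Z_{33}=p_3W=0$. The residue at $\mu\in S_3$ yields $d_{3\mu}b_{3\mu}b_{3\mu}^\top=b_{3\mu}b_{3\mu}^\top(\Phi_1+\Phi_2)(\mu)=0$. So $D_3=0$.
\end{proof}

\begin{ex}[the graph $\E_7$]\label{exSeven}
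For small $\eps>0$ the quartic
\[
q=\eps z^3(z+2)-(z-2)^2(z^2-1)
\]
has four simple real roots, two near $\pm1$ and two near $2$. None of them equals $0$ or $2$. Let $S_1=S_2$ be the set of these roots, and $S_3=\{0\}$. For a sufficiently small $\eps'>0$ put $m=\eps'q'/q$ and
\[
W=\diag\bigl(z-z^{-1}-z^2m,\ \ \eps(z+2)-(z-2)^2m\bigr),
\]
\[
\Phi_1=\frac1q\binom{2-z}{z}(z,\ z-2),\qquad
\Phi_2=\frac1q\binom{2-z}{-z}(z,\ 2-z).
\]
Then $W$ has the form \eqref{eqW}, with $b_{1\mu},b_{2\mu}=\sqrt{\eps'/2}\,(\mu,\pm(\mu-2))^\top$ and $b_{3,0}=e_1$.

The module $\K_i$ contains the column appearing in $\Phi_i$, and a cubic vector whose product with the row appearing in $\Phi_i$ is $q$. So its indices are $1,3$, and (1) holds. Multiplication gives
\[
\Xi=\frac1z\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Phi_1+\Phi_2=\frac{2z(z-2)}q\diag(-1,1).
\]
Also $W_{22}(0)\neq0$. So (2) and (3) hold, and we obtain a critical point for $\E_7$.
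\end{ex}

The data for $\E_8$ are built from a binary cubic form and its Hessian.

\begin{con}\label{conEight}
Choose successively sufficiently small positive numbers $\tau$, $\eps$, $\eps'$. Write $x=z^2$ and put
\[
\delta=x-2\tau,\qquad q=3(x-\tau)+\eps z\delta,\qquad m=\eps'q'/q,
\]
\[
h_0=q,\quad h_1=z(x+1)-\delta^2m,\quad h_2=2(x-6\tau)-2z\delta m,\quad h_3=3z+\eps-3z^2m,
\]
\[
f_0=q,\quad f_1=\delta h_1-zq,\quad f_2=\delta^2h_2-2z\delta h_1+z^2q,\quad
f_3=\delta^3h_3-3z\delta^2h_2+3z^2\delta h_1-z^3q .
\]
The function $m$ cancels in $f_2$ and $f_3$, so these are polynomials. Further, $f_1=\bar f_1-\delta^3m$ for a polynomial $\bar f_1$. At infinity,
\begin{equation}\label{eqLead}
f_0\sim\eps z^3,\qquad f_1\sim(1-3\eps')z^5,\qquad f_2\sim\eps z^5,\qquad f_3\sim36\tau z^5 .
\end{equation}
Put $H_0=f_0f_2-f_1^2$, $H_1=f_0f_3-f_1f_2$, $H_2=f_1f_3-f_2^2$. Let $G_0,G_1,G_2$ be the same expressions in the $h_j$. The Hessian of a binary cubic is a covariant, so
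\begin{equation}\label{eqCov}
H_0=\delta^2G_0,\quad H_1=\delta^2(\delta G_1-2zG_0),\quad H_2=\delta^2(\delta^2G_2-z\delta G_1+z^2G_0).
\end{equation}
Thus $q_1=qH_1/\delta^2$ is a polynomial of degree $9$. The ratios $s=H_2/H_1$ and $t=H_0/H_1$ satisfy
\begin{equation}\label{eqSyz}
f_0s+f_2t=f_1,\qquad f_1s+f_3t=f_2 .
\end{equation}

Let $\xi_1,\xi_2,\xi_3$ be the coordinates on $\Co^3$. Introduce the linear forms
\[
a=\frac{\xi_1-z\xi_2}{\delta},\quad
b=\xi_2+za=\frac{z\xi_1-2\tau\xi_2}{\delta},\quad
c=\xi_3-\frac{zb}2,\quad
w=\xi_3+\frac{z\xi_2}2=c+zb-\frac{z^2a}2 .
\]
We identify forms with their columns of coefficients. Let $T$ be the matrix with rows $a^\top,b^\top,c^\top$; its determinant is $1/\delta$. Define
\[
W=\frac1\delta\,T^\top
\begin{pmatrix}
\frac12(f_3-f_2s)&\frac12f_2&-f_0s\\
\frac12f_2&f_1&-f_0\\
-f_0s&-f_0&2f_0t
\end{pmatrix}T .
\]
Let $u_1,u_3,u_5$ be the vectors with $(a,b,c)$-coordinates
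\[
(0,1,0),\qquad\delta^{-1}(-f_0,0,\tfrac12f_2),\qquad q\delta^{-2}(f_1,0,-\tfrac12f_3).
\]
Define $\Phi_1$ by $u_5\mapsto u_3\mapsto u_1\mapsto0$, and put $\Phi_2=e_3\psi^\top$, where $\psi=\delta b/q$. Let $S_1,S_2,S_3$ be the sets of roots of $q_1,q,\delta$.
\end{con}

\begin{lem}\label{lemSigns}
The sets $S_1,S_2,S_3$ are real and disjoint, and have $9$, $3$, $2$ elements. The entry
\[
W_{33}=\frac{2qH_0}{\delta H_1}=\frac{2q^2G_0}{\delta q_1}
\]
has a negative residue at each point of $S_1\cup S_3$.
\end{lem}

\begin{proof}
The roots of $q$ are real: two are close to $\pm\sqrt\tau$, and the third is asymptotic to $-3/\eps$. First let $\eps'=0$, and consider
\[
\frac1{W_{33}}=\frac{\delta^2G_1}{2qG_0}-\frac{z\delta}q .
\]
This function vanishes at infinity by \eqref{eqLead}, and $qG_0$ has degree $9$. We show that it has nine real poles with positive residues.

For $\eps=0$ we have
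\[
G_0=-x^3+4x^2-(1+42\tau)x+36\tau^2,\qquad
G_1=z\bigl(3\tau+(7+12\tau)x-2x^2\bigr).
\]
As $\tau\to0$, the roots of $G_0$ in $x$ are asymptotic to $36\tau^2$, $2-\sqrt3$, $2+\sqrt3$. At these roots, $G_1/z$ has signs $+,+,-$, the polynomial $q$ has signs $-,+,+$, and $dG_0/dx$ has signs $-,+,-$. So the residues at the six real roots of $G_0$ in $z$ are positive. This persists for small $\eps$.

The residue at a root of $q$ is
\[
\frac{\delta f_2}{2q'\bar f_1}=\frac{\delta\,(12\tau^2-(1+8\tau)x)}{zq'(z)\,(x+1)} .
\]
The second factor in the numerator is negative at all three roots. At the two small roots $\delta<0$ and $zq'>0$. At the large root $\delta>0$ and $zq'<0$. So these residues are positive too. In particular, $\bar f_1$ and $f_2$ do not vanish on $S_2$.

It follows that $1/W_{33}$ decreases between its poles. Hence $W_{33}$ has eight simple real poles with negative residues, all outside $S_2$. They persist for small $\eps'>0$.

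For $\eps'=0$ the polynomial $qH_1=q^2f_3-(q\bar f_1-\eps'\delta^3q')f_2$ also has a simple zero at each point of $S_2$. For $\eps'>0$ it moves to a real point $\nu\notin S_2$, with $q(\nu)\sim\eps'\delta^3q'/\bar f_1$. At $\nu$ we have $f_1=qf_3/f_2$, so $H_0\sim qf_2$. Also $(qH_1)'\sim-q'\bar f_1f_2$. The residue of $W_{33}$ at $\nu$ is therefore
\[
\frac{2q^2H_0}{\delta\,(qH_1)'}\sim-\frac{2\eps'q(\nu)^2\delta^2}{\bar f_1^{\,2}}<0 .
\]
We have found eleven distinct real poles. They exhaust the roots of $\delta q_1$.
\end{proof}

\begin{prop}\label{propEight}
The data of Construction \ref{conEight} satisfy the assumptions of Proposition \ref{propReal}, with indices $1,3,5$ and $0,1,2$. They give a critical point for $\E_8$.
\end{prop}

\begin{proof}
\emph{Condition \textup{(2)}.} By \eqref{eqSyz},
\begin{equation}\label{eqWu}
Wu_1=\frac{\frac12f_2a+f_1b-f_0c}{\delta},\quad
Wu_3=\frac{q(-\frac12f_3a-f_2b+f_1c)}{\delta^2},\quad
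e_3^\top Wu_5=-\frac{q^2f_2}{\delta^3}.
\end{equation}
Evaluating on $u_1,u_3,u_5$, we obtain
\begin{equation}\label{eqMainId}
W\Phi_1-\Phi_2^\top W=ac^\top+ca^\top+bb^\top=aw^\top+wa^\top+e_2e_2^\top .
\end{equation}
This matrix is symmetric, so it equals $\Xi$. It is regular and invertible outside $S_3$.

\emph{A polynomial basis.} The forms $\delta a,\xi_2,w$ are polynomial and have determinant $1$. Put $\phi=-zq/\delta$ and $\chi=zqh_1/\delta$. On the vectors $u_1$, $u_3+\phi u_1$, $u_5+\phi u_3+\chi u_1$ these forms take the values
\begin{equation}\label{eqPoly}
(0,1,z),\qquad\Bigl(-q,\ 0,\ \frac{f_2-z^2q}{2\delta}\Bigr),\qquad
\bigl(qh_1,\ 0,\ q(zh_2-\tfrac12\delta h_3)\bigr).
\end{equation}
All these entries are polynomials. So $K=(u_1,u_3,u_5)(1+\phi\mathcal N+\chi\mathcal N^2)$ is a polynomial matrix, where $\mathcal N$ is the upper triangular nilpotent Jordan block.

Multiply $K$ on the right by $1+\phi_0\mathcal N+\chi_0\mathcal N^2$, with polynomials $\phi_0,\chi_0$ chosen so that the new $\phi,\chi$ vanish at infinity. By \eqref{eqLead}, $u_j=O(z^j)$. So the columns of $K$ now have degrees at most $1,3,5$. Moreover, $\det K=-q_1/2$ has degree $9$. It follows that $\Phi_1=K\mathcal NK^{-1}=O(z^{-2})$.

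\emph{The points of $S_1$.} Here $W$ has a simple pole. By \eqref{eqWu}, its residue kills the independent vectors $u_1,u_3$. By Lemma \ref{lemSigns}, the residue is negative semidefinite of rank one. Since $\det K=0$ at this point, the residue kills all columns of $K$. So these columns form a basis of $\K_1$, and $\Phi_1\K_1\subset\K_1$.

\emph{The points of $S_2$.} Here $qH_1\neq0$, so $s$ and $f_0t$ are regular. The only pole comes from $f_1$, and the residue of $W$ is $-\eps'(\delta b)(\delta b)^\top$. The module $\K_2$ has a basis formed by $e_3$, $(2\tau,z,0)^\top$, and a quadratic vector on which $\delta b$ takes the value $q$. Its indices are $0,1,2$, and $\Phi_2$ satisfies (1).

\emph{The points of $S_3$.} Here $G_0<0$ and $G_2>0$. Indeed, for $\eps=\eps'=0$ they equal $-2\tau+O(\tau^2)$ and $6\tau+O(\tau^2)$. By \eqref{eqCov},
\begin{equation}\label{eqWe}
We_3=\frac{q\,(2H_0c-H_1b-H_2a)}{\delta H_1}
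=\frac{q\,(2G_0w-\delta G_1e_2-\delta^2G_2a)}{\delta\,(\delta G_1-2zG_0)} .
\end{equation}
Put $\alpha=\delta a$. At $\delta=0$ we get $\delta We_3=-qw/z$ and $\psi=z\alpha/q$. Then \eqref{eqMainId} gives $\delta W\Phi_1=w\alpha^\top$ at this point. The matrix $\Phi_1$ is regular here. By \eqref{eqPoly}, its image together with $e_3$ spans $\Co^3$. So $\delta W$ is regular, and its image is spanned by $w$. Thus $\delta W=-(q/z)ww^\top$ at $\delta=0$.

The residue of $W$ is therefore of rank one, and it is negative semidefinite by Lemma \ref{lemSigns}. Moreover, $w^\top\Phi_1=-z\alpha^\top/q=-w^\top\Phi_2$. Taking the determinant of $Wu_1,Wu_3,We_3$ from \eqref{eqWu} and \eqref{eqWe}, we find
\[
\det W=-\frac{q\,(H_1^2-4H_0H_2)}{2\delta^5H_1}=-\frac{q^2(G_1^2-4G_0G_2)}{2\delta q_1}.
\]
This function has a pole at $\delta=0$, so (3) holds.

\emph{Infinity.} The forms $za$, $zb$, $c$ tend to the independent forms $-\xi_2$, $\xi_1$, $\xi_3-\frac12\xi_1$. Put $\sigma=1-3\eps'$. By \eqref{eqLead}, $W/z$ tends to the quadratic form whose matrix in these coordinates is
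\[
\begin{pmatrix}36\tau-\eps^2/(2\sigma)&\eps/2&0\\ \eps/2&\sigma&0\\0&0&2\sigma\end{pmatrix}.
\]
It is positive definite. Since $W$ has no other poles, it has the form \eqref{eqW}. The indices give $\mathbf a=(3,2,2,1,1)$ and $\mathbf b=(2,1)$, and $|S_3|=2$.
\end{proof}

\begin{prop}\label{propLast}
The graphs $\E_7$ and $\E_8$ are not smooth.
\end{prop}

\begin{proof}
Let $A$ be the critical point from Example \ref{exSeven} or Proposition \ref{propEight}. By Lemma \ref{lemLine}, its stresses form a line. We show that $Q$ has rank at least $2$.

Let $k$ and $k'$ be the real basis vectors of lowest degree in $\K_1$ and $\K_2$. They are not proportional. We have $\Phi_2=k'\psi^\top$, where $\psi$ has a pole at each point of $S_2$. A matrix of order $O(z^{-2})$ lowers degrees by at least two. In view of the indices, such a matrix kills $k$ if it preserves $\K_1$. If it preserves $\K_2$, it is a constant multiple of $\Phi_2$.

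Choose a real skew-symmetric $\Omega$ with $k^\top\Omega k'\not\equiv0$. For a real polynomial $\ell$ of degree at most $1$ and small real $t$, put $W_t=W+it\ell\Omega$. Normalize its leading coefficient as in the proof of Proposition \ref{propReal}. This gives a curve in $M_\Gamma$ through $A$, along which the blocks $A_i$ do not change. Its velocity $\dot A$ is linear in $\ell$. It is purely imaginary, so it lies in $\T$.

Suppose that $\dot A$ lies in the radical of $Q$. By Construction \ref{conHess}, the stress extends along the curve modulo $t^2$. The identities \eqref{eqXi} and \eqref{eqArm} are linear consequences of $[A,X]=0$, so they hold modulo $t^2$. Undoing the normalization, we obtain matrices $\Phi_j+t\dot\Phi_j$, $j=1,2$, of order $O(z^{-2})$ which preserve $\K_j$. For them,
\[
(\Phi_1+t\dot\Phi_1)^*W_t-W_t(\Phi_2+t\dot\Phi_2)
\]
has no poles in $S_2$ modulo $t^2$.

Multiply by $k^\top$ on the left. The first term disappears, and $\dot\Phi_2$ is a multiple of $\Phi_2$. The coefficient of $t^0$ shows that $k^\top W\Phi_2$ has no poles in $S_2$. The coefficient of $t$ then shows the same for $\ell\,k^\top\Omega\Phi_2$. So the polynomial $\ell\,k^\top\Omega k'$ vanishes on $S_2$.

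For $\E_7$ this polynomial has degree at most $3$ and $|S_2|=4$. For $\E_8$ it has degree at most $2$ and $|S_2|=3$. Hence $\ell=0$. So the radical of $Q$ has codimension at least $2$, and Lemma \ref{lemCrit}(1) applies.
\end{proof}

By Propositions \ref{propD}, \ref{propZ3}, \ref{propLast} and the theorem of \cite{Ay} on cycles, no forbidden graph is smooth. Lemma \ref{lemHered} now gives (b)$\Rightarrow$(c) for all graphs. Theorem \ref{thmMain} is proved.

\end{document}
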